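\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the analytic first integrals of the Popowicz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Popowicz system couples the Camassa-Holm and Degasperis-Procesi equations through a common velocity field. Hone and Irle found that it fails the Painlev\'e test, which suggests that it is not integrable. We prove that it is non-integrable in the sense of Poincar\'e, on a circle of any length. Every real-analytic conserved functional, local or nonlocal, on a connected open set containing a constant state is locally a function of the Hamiltonian on each orbit of the diffeomorphism group. In particular, no Lax pair can supply further analytic spectral invariants. The proof uses resonances near a family of travelling waves, and shows that resonant coefficients of arbitrarily high order are non-zero by testing them on rough wave profiles. The result extends to the coupling of any two distinct members of the $b$-family with $b\neq0,1$.
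\end{abstract}

\maketitle

\section{Introduction}

Among the equations
\begin{equation}\label{bfam}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
two are distinguished by having a Lax pair and an infinite hierarchy of symmetries: the Camassa-Holm equation, with $b=2$, and the Degasperis-Procesi equation, with $b=3$ \cite{CH,DHH,MN}. On a circle, such a Lax pair yields conserved quantities through its monodromy matrix (see \cite{CM} for $b=2$). These quantities are nonlocal, but they depend analytically on $m$.

Popowicz \cite{Pop} coupled the two integrable cases into the Hamiltonian system
\begin{equation}\label{pop}
\begin{aligned}
m_t+Cm_x+3C_xm&=0, & m&=u-u_{xx},\\
n_t+Cn_x+2C_xn&=0, & n&=v-v_{xx},
\end{aligned}
\qquad C=2u+v.
\end{equation}
Besides the Hamiltonian $H_0=\int(m+n)\,\rd x$ he found two families of conserved quantities, and he searched without success for a Lax pair. Hone and Irle \cite{HI} observed that both families consist of Casimirs. They also applied a reciprocal transformation, and found logarithmic terms in the Painlev\'e expansions of the resulting equation. This is evidence against integrability, but it does not exclude further conserved quantities. Later work includes the peakon dynamics of \eqref{pop} \cite{BH} and its Cauchy problem \cite{FQM,TY}. We know of no result that restricts its nonlocal conserved quantities.

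The aim of this paper is to determine the analytic conserved functionals of \eqref{pop} with periodic boundary conditions. Theorem \ref{main} says that, on any connected open set of states containing a constant one, each of them generates a multiple of the flow of $H_0$. For positive $m,n$ it follows that each of them is a function of $H_0$ and the Casimirs (Corollary \ref{positive}). No assumption is made about locality or about the form of the functional.

The strategy is that of Poincar\'e \cite[Ch.~V]{Poi}, \cite{Koz}: a dense set of resonances with non-zero coefficients leaves no room for an extra integral. Zakharov and Schulman \cite{ZS} developed a related obstruction for wave equations. In the opposite direction, the integrals of the Degasperis-Procesi equation force its Birkhoff normal form to preserve the actions \cite{FGP}. The difficulty is to show that coefficients of arbitrarily high order do not vanish. We do this without computing them, by using travelling waves whose profile has a nowhere differentiable derivative. The idea that a rough coefficient separates the terms of a differential equation comes from Norris's lemma and its deterministic versions \cite{Nor,HP,FS}.

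The next section describes the Hamiltonian structure. In section 3 we pass to Lagrangian coordinates near a family of travelling waves, whose linear frequencies are studied in section 4. Section 5 deals with the resonances, and section 6 contains the main theorem and its consequences. We end with some remarks.

\section{Hamiltonian structure and Casimirs}

We work on the circle $\mathbb{R}/L\mathbb{Z}$, for any $L>0$. The spaces $C^s$, with integer $s\geq1$, and $C^\infty$ consist of periodic functions, and a subscript $0$ indicates zero mean. We put $K=(1-\partial^2)^{-1}$, so that $C=K(2m+n)$. For a smooth function $a$ and a functional $F$, let
\[
\cL_a(m,n)=(am_x+3a_xm,\ an_x+2a_xn),\qquad \delta_aF=\rd F[\cL_a(m,n)].
\]
Then \eqref{pop} reads $(m,n)_t=-\cL_C(m,n)$. Popowicz's Hamiltonian operator is $\cL(\partial-\partial^3)^{-1}\cL^*$, where $\cL$ is the map $a\mapsto\cL_a(m,n)$, and
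\[
\delta_aH_0=\int a_x(2m+n)\,\rd x .
\]

A functional $F$ on an open set $\cU\subset C^s\times C^s$ is \emph{conserved} if $\delta_CF=0$ at each smooth point of $\cU$, which says that its time derivative under \eqref{pop} vanishes. It is a \emph{Casimir} if $\delta_aF=0$ for all $a$. The vectors $\cL_a(m,n)$ are tangent to the orbits of the action
\begin{equation}\label{action}
(m_0,n_0)\mapsto(m,n),\qquad m\circ y=m_0\,y_\xi^{-3},\quad n\circ y=n_0\,y_\xi^{-2},
\end{equation}
of the orientation-preserving diffeomorphisms $x=y(\xi)$ of the circle. More precisely, the variation $a\circ y$ of $y$ produces the variation $-\cL_a(m,n)$.

For $m>0$ the orbits are described by the reciprocal variables of \cite{HI}, namely $\rd X=m^{1/3}\rd x$ and $w=nm^{-2/3}$. By matching the coordinates $X$, one sees that two states lie on the same orbit precisely when they have the same period $\int m^{1/3}\rd x$ and the same function $w(X)$, up to a shift of $X$.

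Any function $F$ of $H_0$ and the Casimirs satisfies
\begin{equation}\label{trivial}
(\delta_aF)(\delta_bH_0)=(\delta_bF)(\delta_aH_0)\qquad\text{for all }a,b\in C^\infty .
\end{equation}
Conversely, at a state where $2m+n$ is not constant, \eqref{trivial} says that $\delta_aF=\lambda\,\delta_aH_0$ for all $a$, with $\lambda$ independent of $a$. Near that state $F$ is then a function of $H_0$ along the orbit, and it generates no new flow. Our task is to prove \eqref{trivial} for analytic conserved functionals.

\section{Travelling waves and Lagrangian coordinates}

Any smooth pair $(m_0,n_0)$ for which $2m_0+n_0$ is a constant $c$ has $C=c$, so it is a travelling wave with speed $c$. We call it a \emph{uniform wave}. Such waves are parametrised by $c$ and the arbitrary function
\[
V=6m_0+2n_0,\qquad\text{with}\quad m_0=\tfrac12V-c,\quad n_0=3c-V .
\]
We assume throughout that $V>0$.

On the orbit \eqref{action} of a uniform wave, the system becomes $y_t=C\circ y$. Write
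\[
y=\xi+\sigma+\partial^{-1}\theta,\qquad \rho=y_\xi=1+\theta,
\]
where $\sigma\in\mathbb{R}$, and $\theta$ and $\partial^{-1}\theta$ have zero mean. Let $\Phi(\theta)$ denote the state \eqref{action} with $\sigma=0$. With primes for $\xi$-derivatives, the function $\psi=C\circ y-c$ satisfies
\begin{equation}\label{psi}
\psi-\rho^{-1}(\rho^{-1}\psi')'=2m_0\rho^{-3}+n_0\rho^{-2}-c=-\frac{V\theta+3c\theta^2+c\theta^3}{(1+\theta)^3},
\end{equation}
and the equations of motion are
\begin{equation}\label{lag}
\theta_t=\cX(\theta):=\psi',\qquad \sigma_t=c+L^{-1}\!\int\psi\,\rd\xi .
\end{equation}
As a first order system for $(\psi,\psi'/\rho)$, equation \eqref{psi} is uniquely solvable in $C^{s+1}\times C^{s+1}$ when $V\in C^s$ and $\theta\in C^s_0$ is small. Hence $\cX$ is analytic near $0$ in $C_0^s$, and it depends analytically on $V$. It is affine in $c$, with the expansion
\begin{equation}\label{expand}
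\cX(\theta)=A\theta-3c\,\partial K(\theta^2)+Q(\theta)+O(\theta^3),\qquad A\theta=-\partial K(V\theta),
\end{equation}
where $Q$ is quadratic and independent of $c$. The Hamiltonian gives
\begin{equation}\label{ham}
h(\theta):=\int\big(m_0(\rho^{-2}-1)+n_0(\rho^{-1}-1)\big)\rd\xi=h_2(\theta)+O(\theta^3),\quad h_2=\frac12\int V\theta^2\rd\xi .
\end{equation}

By a \emph{series} we mean a formal sum $g=\sum_{d\geq0}g_d(\theta;V,c)$, with $(V,c)$ in an open subset of $C^\infty\times\mathbb{R}$. Here $g_d$ is a homogeneous polynomial of degree $d$ in $\theta\in C_0^\infty$, jointly continuous in all its arguments for the $C^\infty$ topology. The Taylor coefficients of $\Phi$ are differential polynomials in $m_0$, $n_0$ and $\partial^{-1}\theta$. So for any smooth functional $F$ on an open subset of $C^s\times C^s$, the Taylor expansion of $F\circ\Phi$ is a series. A series is called \emph{conserved} if $\rd g[\cX]=0$ formally. This holds for $h$, and for $F\circ\Phi$ whenever $F$ is conserved and invariant under translations.

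\begin{lemma}\label{flat}
Let $\cB\subset C^s\times C^s$ be a ball, centred at a constant pair, on which $3m+n>0$. Let $G$ be analytic on $\cB$. If the Taylor series of $G\circ\Phi$ vanishes for every uniform wave in $\cB$, then $G=0$.
\end{lemma}

\begin{proof}
Suppose that $G\neq0$. Let $d$ be least such that the $d$th derivative $G^{(d)}$ is non-zero at some uniform wave $(m_0,n_0)\in\cB$; this exists because $G$ is analytic at the centre. The uniform waves in $\cB$ form an open subset of a linear space $E$, and the lower derivatives of $G$ vanish there. Hence $G^{(d)}(m_0,n_0)$ vanishes when one of its arguments lies in $E$.

Since $\Phi(\theta)=(m_0,n_0)-\cL_\eta(m_0,n_0)+O(\theta^2)$ with $\eta=\partial^{-1}\theta$, the hypothesis shows that $G^{(d)}(m_0,n_0)$ also vanishes on the space of vectors $\cL_\eta(m_0,n_0)$. Such a vector changes $2m+n$ by $V\theta$. Because $V>0$, every smooth function is the sum of a constant and some $V\theta$ with $\theta\in C_0^\infty$. So these vectors and $E$ span all smooth pairs, and $G^{(d)}(m_0,n_0)=0$, a contradiction.
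\end{proof}

\section{Linear frequencies and rough profiles}

On functions of zero mean, $A$ is compact and injective, and it is skew-adjoint for $\langle\theta,\vartheta\rangle=\int V\theta\bar\vartheta\,\rd\xi$. Its eigenvalues are therefore $\pm\ri\omega_l$, with \emph{frequencies} $\omega_1\geq\omega_2\geq\dots>0$ tending to zero. We choose orthonormal eigenfunctions with
\[
Ae_l=\ri\omega_le_l,\qquad e_{-l}=\bar e_l,\qquad\omega_{-l}=-\omega_l .
\]
For smooth $V$, the operator $A$ is an isomorphism $H^r_0\to H^{r+1}_0$ of Sobolev spaces for each $r\geq0$. Thus it is invertible on $C_0^\infty$, and the span of the $e_l$ is dense in $C_0^\infty$. If $A\theta=\lambda\theta$, then $\theta$ and $\eta=-\lambda^{-1}K(V\theta)$ satisfy
\begin{equation}\label{lin}
\eta'=\theta,\qquad\theta'=\eta+\lambda^{-1}V\theta .
\end{equation}

We use two standard facts about analytic families of operators \cite[II.2.3, VII.1.3]{Kato}. A simple isolated eigenvalue, with a suitable eigenvector, varies analytically. An isolated semisimple eigenvalue splits, to first order, according to the eigenvalues of the perturbation projected onto its eigenspace. For eigenfunctions $\theta,\vartheta$ with eigenvalue $\ri\omega$ and a variation $\varphi$ of $V$, one has $\langle-\partial K(\varphi\theta),\vartheta\rangle=\ri\omega\int\varphi\theta\bar\vartheta$. So the first order shifts of $\omega$ are the eigenvalues of the Hermitian form $\omega\int\varphi\theta\bar\vartheta$, and for a simple frequency
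\begin{equation}\label{domega}
\rd\omega_l[\varphi]=\omega_l\int\varphi|e_l|^2\rd\xi .
\end{equation}

Call $V\in C^s$ \emph{rough} if it is not of class $C^{s+1}$ on any interval. Adding a smooth function preserves roughness. Rough functions are dense in $C^s$, since one can add to a smooth function a small $s$-fold primitive of a Weierstrass function.

\begin{lemma}\label{rough}
Let $V$ be rough, and let $\mathbf{x}(\xi)\in\mathbb{C}^M$ solve $\mathbf{x}'=W_0(\mathbf{x})+VW_1(\mathbf{x})$, where $W_0$ is a polynomial vector field and $W_1=\sum_r\varpi_rx_r\,\partial/\partial x_r$. Give $x_r$ the weight $\varpi_r\in\mathbb{C}$, and let weights add under multiplication. If a polynomial $P$ vanishes along $\mathbf{x}$ on an interval, then so do $W_0P$ and each component of $P$ of fixed weight.
\end{lemma}

\begin{proof}
The solution is of class $C^{s+1}$, and $W_0P+V\,W_1P=0$ along it. If $W_1P$ were non-zero at some point, then $V=-W_0P/W_1P$ would be $C^{s+1}$ nearby. Hence $W_1P$ and $W_0P$ both vanish. By iteration every $W_1^rP$ vanishes, and a Vandermonde determinant separates the weights.
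\end{proof}

In \eqref{lin}, the variable $\eta$ has weight $0$ and $\theta$ has weight $1/\lambda$.

\begin{lemma}\label{indep}
Let $V$ be rough. Take finitely many distinct frequencies, of which at most one is multiple. Then any prescribed Hermitian forms on their eigenspaces are simultaneously equal to $\int\varphi\theta\bar\vartheta$ for some real smooth $\varphi$.
\end{lemma}

\begin{proof}
Otherwise there are Hermitian matrices $B^\omega$, not all zero, such that
\[
\sum_\omega\sum_{a,b}B^\omega_{ab}\,\theta^\omega_a\bar\theta^\omega_b\equiv0,
\]
where $(\theta_a^\omega)$ is a basis of the eigenspace for $\ri\omega$. Let $\Psi^\omega$ be the matrix with columns $(\eta_a^\omega,\theta_a^\omega)^T$. It has full column rank, by uniqueness for \eqref{lin}. In terms of the $2\times2$ matrices $S^\omega=\Psi^\omega B^\omega(\Psi^\omega)^*$, the relation is $\sum S^\omega_{22}=0$.

Apply Lemma \ref{rough} to the systems \eqref{lin} and their conjugates. We have $W_0S^\omega_{22}=S^\omega_{12}+S^\omega_{21}$, and these terms have the distinct weights $\pm\ri/\omega$. So each $S_{12}^\omega$ and $S_{21}^\omega$ vanishes, and hence so does $W_0S^\omega_{12}=S^\omega_{11}+S^\omega_{22}$. Thus $S^\omega$ is diagonal and traceless. For simple $\omega$ it has rank at most one, so it is zero. The original relation then gives $S^\omega=0$ for the remaining frequency. Therefore every $B^\omega$ is zero, a contradiction.
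\end{proof}

Let $\cO_N$ be the open set of positive $V\in C^s$ for which $\omega_1,\dots,\omega_N$ are simple, and write $\boldsymbol\omega=(\omega_1,\dots,\omega_N)$.

\begin{lemma}\label{generic}
The set $\cO_N$ is dense among positive functions. Every non-empty open subset of $\cO_N$ contains a non-empty open set $\cW$ on which $\boldsymbol\omega$ is a submersion, and on which each level set $\Sigma$ of $\boldsymbol\omega$ has the following properties.
\begin{enumerate}
\item[(a)] Smooth functions and rough functions are both dense in $\Sigma$.
\item[(b)] If $\omega'>0$ is not a component of $\boldsymbol\omega|_\Sigma$, then the $V$ for which $\omega'$ is not a frequency form a dense open subset of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a rough $V$, Lemma \ref{indep} lets us split any multiple frequency by a small smooth perturbation. The result is still rough, so finitely many steps lead into $\cO_N$.

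At a rough point of $\cO_N$, Lemma \ref{indep} and \eqref{domega} give smooth $\varphi_1,\dots,\varphi_N$ for which the matrix $(\rd\omega_l[\varphi_{l'}])$ is invertible. Let $\cW$ be a neighbourhood where it remains so. By the implicit function theorem, any $V$ near a point of $\Sigma$ can be moved onto $\Sigma$ by adding a small combination of the $\varphi_l$, depending analytically on $V$. This proves (a).

In (b), openness is clear. If $\omega'$ is a frequency of a rough $V\in\Sigma$, take $\varphi$ with $\rd\boldsymbol\omega[\varphi]=0$ whose form on the eigenspace of $\ri\omega'$ is positive definite. Along an analytic curve in $\Sigma$ with tangent $\varphi$, all frequencies equal to $\omega'$ move at first order. With (a), this proves density.
\end{proof}

Since $s$ is arbitrary, the density statements for smooth $V$ here and below also hold in the $C^\infty$ topology.

\section{Resonances}

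Fix $N\geq2$ and distinct indices $j,k\in\{1,\dots,N\}$. We call $V\in\cO_N$ \emph{resonant} if $\boldsymbol\omega$ is a submersion at $V$ and there are coprime integers $p,q\geq2$, with $D=p+q$, such that:
\begin{enumerate}
\item[(R1)] $\omega_j=q\Omega$ and $\omega_k=p\Omega$, where $\Omega$ and the other components of $\boldsymbol\omega$ are linearly independent over $\mathbb{Q}$;
\item[(R2)] $\chi\cdot\boldsymbol\omega\neq\omega_l$ whenever $l>N$, $\chi\in\mathbb{Z}^N$ and $\sum_r|\chi_r|<D$.
\end{enumerate}

Introduce independent complex variables $z_l$ for $1\leq|l|\leq N$, and put $\partial_l=\partial/\partial z_l$ and $I_l=z_lz_{-l}$. The \emph{character} of a monomial $z^\mu$ is the vector $\chi\in\mathbb{Z}^N$ with $\chi_l=\mu_l-\mu_{-l}$. Let
\[
Z=z_j^pz_{-k}^q,\qquad \bar Z=z_{-j}^pz_k^q,
\]
and let $\nu$ be the character of $Z$. By (R1), the integer relations among the components of $\boldsymbol\omega$ are the multiples of $\nu$.

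Let $V_*$ be smooth and resonant. As in the parametrisation method \cite{CFL}, we construct a polynomial map $\Theta=\sum z_le_l+\cdots$ and a polynomial vector field $Y=\sum\ri\omega_lz_l\partial_l+\cdots$, both of degree less than $D$, such that
\begin{equation}\label{inv}
Y\Theta=\cX(\Theta)+O(|z|^D).
\end{equation}
For $2\leq|\mu|<D$, the coefficient of $z^\mu$ in \eqref{inv} has the form
\begin{equation}\label{hom}
(\ri\chi\cdot\boldsymbol\omega-A)\Theta_\mu+\sum_lY_{l,\mu}e_l=R_\mu,
\end{equation}
where $R_\mu$ is determined by terms of lower degree. If $\chi\cdot\boldsymbol\omega=\omega_l$ at $V_*$ for some $|l|\leq N$, we take $Y_{l,\mu}=\langle R_\mu,e_l\rangle$ and solve for $\Theta_\mu\perp e_l$. All other $Y_{l,\mu}$ are set to zero. For the remaining $\mu$, the operator in \eqref{hom} is invertible on $C_0^\infty$. This follows from (R2) if $\chi\cdot\boldsymbol\omega\neq0$, and otherwise $\chi=0$ and the operator is $-A$. Keeping the division into cases made at $V_*$, we obtain $\Theta$ and $Y$ for all nearby smooth $V$, depending continuously on $V$.

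In degrees less than $D$, the condition $\chi\cdot\boldsymbol\omega=\omega_l$ at $V_*$ holds only for $z_l$ times a monomial in the $I$'s, and for $Z/z_{-l}$ or $\bar Z/z_{-l}$ when these are monomials. Hence $Y=Y_0+Y_++Y_-$, where
\begin{equation}\label{Y}
Y_0=\sum_l\big(\ri\omega_l+f_l(I)\big)z_l\partial_l,\qquad
Y_+=Z\Big(\frac{\alpha}{z_j}\partial_{-j}+\frac{\beta}{z_{-k}}\partial_k\Big),
\end{equation}
with $f_l(0)=0$, and $Y_-$ has the same form as $Y_+$ with all indices negated. The field $Y_0$ preserves characters, while $Y_\pm$ shift them by $\pm\nu$ and raise degrees by $D-2$. The numbers $\alpha,\beta$ depend on $(V,c)$.

\begin{lemma}\label{obstruction}
Let $g=g_d+g_{d+1}+\cdots$ be a conserved series with $d\geq1$, defined near $(V_*,c)$. Suppose that $P=g_d(\sum z_le_l)$ depends only on $I_1,\dots,I_N$ for all $V$ near $V_*$. If $(\alpha,\beta)\neq(0,0)$ at $(V_*,c)$, then $\partial P/\partial I_j=\partial P/\partial I_k$ there.
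\end{lemma}

\begin{proof}
Take $V=V_*+t\varphi$, with $\varphi$ smooth and chosen so that $\nu\cdot\boldsymbol\omega\neq0$ for small $t\neq0$. By \eqref{inv}, the power series $G=g\circ\Theta=P+O(|z|^{d+1})$ satisfies $YG=O(|z|^{d+D-1})$. Let $G_\chi$ be its part of character $\chi$. The part of this equation of character $\nu$ is
\[
Y_0G_\nu+Y_+G_0+Y_-G_{2\nu}=O(|z|^{d+D-1}),
\]
which reduces to $Y_0G_\nu+Y_+P=O(|z|^{d+D-1})$. Here $Y_+P$ has degree $d+D-2$, and $Y_0$ acts on $G_\nu$ as $\ri\nu\cdot\boldsymbol\omega$ plus terms that raise the degree. So for $t\neq0$ the series $G_\nu$ has no terms of degree below $d+D-2$, and its part $G_\nu^*$ of that degree satisfies
\[
\ri(\nu\cdot\boldsymbol\omega)G_\nu^*+Y_+P=0 .
\]
All coefficients are continuous in $t$. Letting $t\to0$ gives $Y_+P=0$, that is,
\[
\alpha\,\partial P/\partial I_j+\beta\,\partial P/\partial I_k=0
\]
at $V_*$. The same argument applies to $h$, for which $P=I_1+\dots+I_N$ by \eqref{ham}. Hence $\alpha+\beta=0$, and the claim follows.
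\end{proof}

The next result is the central step.

\begin{proposition}\label{nonzero}
The smooth resonant $V$ such that $(\alpha,\beta)\neq(0,0)$ for all but finitely many $c$ are dense in $\cO_N$.
\end{proposition}

\begin{proof}
Vectors satisfying (R1) for some $p,q$ are dense in the positive orthant of $\mathbb{R}^N$. So by Lemma \ref{generic}, any non-empty open subset of $\cO_N$ contains a non-empty open piece $\Sigma'$ of a level set $\Sigma$, consisting of resonant $V$. We shrink $\Sigma'$ so that $e_1,\dots,e_N$ can be chosen analytically on it.

\emph{Step 1: the leading power of $c$.} Set all the variables to zero except $\zeta_1=z_j$ and $\zeta_2=z_{-k}$. Then \eqref{inv} becomes
\begin{equation}\label{plane}
\cD\Theta+\alpha\zeta_1^{p-1}\zeta_2^q\,\bar e_j+\beta\zeta_1^p\zeta_2^{q-1}e_k=\cX(\Theta)+O(|\zeta|^D),
\end{equation}
where $\cD=\ri\Omega(q\zeta_1\partial_{\zeta_1}-p\zeta_2\partial_{\zeta_2})$. Let
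\[
\Gamma=\{(a,b)\in\mathbb{Z}^2:0\leq a\leq p,\ 0\leq b\leq q\}\setminus\{(0,0),(p,q)\}.
\]
For $\gamma=(a,b)\in\Gamma$ we have $\cD\zeta^\gamma=\ri\Omega r_\gamma\zeta^\gamma$ with $r_\gamma=aq-bp$. These integers are distinct and non-zero, because $p,q$ are coprime. The coefficients $\Theta_\gamma$ with $\gamma\in\Gamma$, together with $\alpha,\beta$, obey a closed recursion in which no zero frequency occurs. So they are defined in $C^s$ for every $V\in\Sigma'$, smooth or not, and they are analytic in $V$.

Since $\cX$ is affine in $c$, induction shows that $\Theta_\gamma$ is a polynomial in $c$ of degree at most $|\gamma|-1$, and that $\alpha,\beta$ have degree at most $D-2$. Let $\theta_\gamma,\alpha_\infty,\beta_\infty$ be the coefficients of these highest powers of $3c$. A term of order $d$ in $\cX$ contributes at most the power $c^{|\gamma|-d+1}$. By \eqref{expand}, it follows that $\theta_\gamma,\alpha_\infty,\beta_\infty$ satisfy the same recursion with $\cX(\theta)$ replaced by
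\[
-\partial K(V\theta+\theta^2),
\]
which is a Benjamin-Bona-Mahony vector field with a variable coefficient. By continuity and Lemma \ref{generic}(a), it suffices to show that $(\alpha_\infty,\beta_\infty)$ is not identically zero on $\Sigma'$. Suppose that it is.

\emph{Step 2: a pointwise identity.} Regard $\theta=\sum_{\gamma\in\Gamma}\theta_\gamma\zeta^\gamma$ as taking values in the algebra $\mathbb{C}[\zeta_1,\zeta_2]/(\zeta_1^{p+1},\zeta_2^{q+1})$, and let $\tr$ denote the coefficient of $\zeta_1^p\zeta_2^q$. Put $\eta_\gamma=-(\ri\Omega r_\gamma)^{-1}K(V\theta+\theta^2)_\gamma$ and $\eta=\sum_\gamma\eta_\gamma\zeta^\gamma$. Our assumption gives, for all $\gamma\in\Gamma$,
\begin{equation}\label{ode}
\eta_\gamma'=\theta_\gamma,\qquad
\theta_\gamma'=\eta_\gamma+\frac{1}{\ri\Omega r_\gamma}\Big(V\theta_\gamma+\sum_{\gamma_1+\gamma_2=\gamma}\theta_{\gamma_1}\theta_{\gamma_2}\Big).
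\end{equation}
Thus $\cD(\eta''-\eta)=V\theta+\theta^2$ modulo $\zeta_1^p\zeta_2^q$.

Let a dot denote the derivative along a tangent vector $\dot V$ to $\Sigma'$; note that $\cD$ is constant on $\Sigma'$. Let $T=\zeta_1\partial_{\zeta_1}$. Modulo $\zeta_1^p\zeta_2^q$ we have
\[
\cD(\dot\eta''-\dot\eta)=(V+2\theta)\dot\theta+\dot V\theta,\qquad
\cD(T\eta''-T\eta)=(V+2\theta)T\theta .
\]
Multiply the first equation by $T\theta$ and the second by $\dot\theta$. Neither factor has a constant term, so the resulting equations are exact. Now subtract, apply $\tr$ and integrate. Because $\tr\circ\,\cD=0$, both $\cD$ and $\partial$ are skew-symmetric for the form $\int\tr(fg)$. Hence $\int\tr\big(f'\cD(g''-g)\big)$ is symmetric in $f,g$, and the left hand sides cancel. We are left with
\[
0=\int\dot V\tr(\theta\,T\theta)\,\rd\xi=\frac p2\int\dot V\tr(\theta^2)\,\rd\xi .
\]
By \eqref{domega}, this holds for every $\dot V$ orthogonal to $|e_1|^2,\dots,|e_N|^2$. So there are constants $\kappa_l$ with
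\begin{equation}\label{rel}
\tr(\theta^2)-\sum_{l=1}^N\kappa_l\,e_le_{-l}\equiv0 .
\end{equation}

From now on, fix a rough $V\in\Sigma'$. We apply Lemma \ref{rough} to \eqref{ode} together with the systems \eqref{lin} for the $e_{\pm l}$. The weight of $\theta_\gamma$ is $1/(\ri\Omega r_\gamma)$, that of $e_l$ is $1/(\ri\omega_l)$, and all the $\eta$ variables have weight zero.

\emph{Step 3: no $\theta_\gamma$ vanishes on an interval.} For $|\gamma|=1$, the function $\theta_\gamma$ is $e_j$ or $\bar e_k$, and this follows from uniqueness for \eqref{lin}. Suppose that $|\gamma|\geq2$ and that $\theta_\gamma$ vanishes on an interval. Then so does
\[
W_0\theta_\gamma=\eta_\gamma+(\ri\Omega r_\gamma)^{-1}\sum_{\gamma_1+\gamma_2=\gamma}\theta_{\gamma_1}\theta_{\gamma_2}.
\]
The weight of $\theta_{\gamma_1}\theta_{\gamma_2}$ is $r_\gamma/(\ri\Omega r_{\gamma_1}r_{\gamma_2})\neq0$. It determines the product of $r_{\gamma_1}$ and $r_{\gamma_2}$, whose sum is $r_\gamma$, so it determines the pair $\{\gamma_1,\gamma_2\}$. Hence each product $\theta_{\gamma_1}\theta_{\gamma_2}$ vanishes on the interval, and one of its factors vanishes on a subinterval. This is impossible by induction on $|\gamma|$.

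\emph{Step 4: an isolated weight.} Apply $W_0$ to \eqref{rel}. The result consists of quadratic terms, with weights $1/(\ri\Omega r_\gamma)$ or $1/(\ri\omega_l)$, and of the cubic terms
\[
-\frac{2}{3\ri\Omega}\sum_{\gamma_1+\gamma_2+\gamma_3=(p,q)}\varrho\;\theta_{\gamma_1}\theta_{\gamma_2}\theta_{\gamma_3},\qquad
\varrho=\frac1{r_{\gamma_1}}+\frac1{r_{\gamma_2}}+\frac1{r_{\gamma_3}},
\]
with weights $\varrho/(\ri\Omega)$. In each cubic term the three integers sum to zero. Up to order they are therefore $\pm(r,r',-r-r')$ with $1\leq r\leq r'$. If $r\geq2$ then $|\varrho|<1$. If $r=1$ then
\[
\varrho=\pm\Big(1+\frac1{r'(r'+1)}\Big),
\]
and this value determines the triple. Each quadratic weight, multiplied by $\ri\Omega$, is either irrational or at most $1$ in absolute value, by (R1). So a cubic monomial with $r_{\gamma_1}=1$ is the only monomial of its weight, and by Lemma \ref{rough} it vanishes identically.

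Such a monomial exists. Indeed, since $p,q\geq2$ are coprime, we can solve $aq-bp=1$ with $0<a<p$ and $0<b<q$, and take
\[
\gamma_1=(a,b),\qquad\gamma_2=(p-a,0),\qquad\gamma_3=(0,q-b).
\]
One of its three factors must then vanish on an interval, contrary to Step 3.
\end{proof}

\section{Analytic first integrals}

We first treat formal series.

\begin{proposition}\label{formal}
Every conserved series has the form $\sum_{r\geq0}\kappa_r(V,c)h^r$, with continuous coefficients $\kappa_r$.
\end{proposition}

\begin{proof}
By induction on the degree, it suffices to show that a conserved series $g=g_d+g_{d+1}+\cdots$ with $d\geq1$ has $g_d=\kappa(V,c)h_2^{d/2}$. Here $\kappa$ is to be continuous, and zero for odd $d$.

Let $N\geq2$, $V\in\cO_N$ and $P=g_d(\sum_{|l|\leq N}z_le_l)$. Conservation gives $\rd g_d[A\theta]=0$, so $P$ contains only characters with $\chi\cdot\boldsymbol\omega=0$. By Lemma \ref{generic}, the components of $\boldsymbol\omega$ are rationally independent for a dense set of smooth $V$. By continuity, $P$ depends only on $I_1,\dots,I_N$ for every smooth $V\in\cO_N$; in particular $P=0$ if $d$ is odd.

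Lemma \ref{obstruction} and Proposition \ref{nonzero} now give $\partial P/\partial I_j=\partial P/\partial I_k$ for a dense set of $(V,c)$, and hence for all $(V,c)$ with $V\in\cO_N$. As $j,k$ are arbitrary, $P$ is a multiple of $(I_1+\dots+I_N)^{d/2}=h_2^{d/2}$.

If $V$ belongs to every $\cO_N$, we conclude that $g_d=\kappa h_2^{d/2}$ on the span of all the eigenfunctions, and so on $C_0^\infty$. Such $V$ are dense, by Baire's theorem in $C^\infty$. Finally, $\kappa=g_d(\theta_0)/h_2(\theta_0)^{d/2}$ for any fixed real $\theta_0\neq0$. This expression is continuous in $(V,c)$, so the identity extends to all parameters.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $L>0$ and $s\geq1$, and let $\cU\subset C^s\times C^s$ be a connected open set containing a constant pair. Every real-analytic functional $F$ on $\cU$ that is conserved by the Popowicz system \eqref{pop} satisfies
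\[
(\delta_aF)(\delta_bH_0)=(\delta_bF)(\delta_aH_0)\qquad\text{for all }a,b\in C^\infty
\]
at every smooth point of $\cU$.
\end{theorem}

\begin{proof}
The set $\cU$ contains a constant pair with $3m+n\neq0$. Using the symmetry $(m,n,t)\mapsto(-m,-n,-t)$, we may suppose that $3m+n>0$ there. Take a ball $\cB\subset\cU$ around this pair, on which $3m+n>0$, and so small that $F$ extends to a bounded holomorphic function on the corresponding complex ball. These balls are invariant under the translations $\tau_\sigma:(m,n)(x)\mapsto(m,n)(x-\sigma)$.

We first show that $F$ is invariant under translations on $\cB$. For non-zero $\kappa\in(2\pi/L)\mathbb{Z}$, the functional
\[
F_\kappa=L^{-1}\int_0^Le^{-\ri\kappa\sigma}F\circ\tau_\sigma\,\rd\sigma
\]
is analytic and conserved, and $F_\kappa\circ\tau_\sigma=e^{\ri\kappa\sigma}F_\kappa$. By \eqref{lag}, the series $f$ of $F_\kappa\circ\Phi$ satisfies $\rd f[\cX]+\ri\kappa\sigma_tf=0$, where $\sigma_t=c+O(\theta)$. If $f$ is not identically zero, then its lowest term satisfies
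\[
\rd f_d[A\theta]=-\ri\kappa c\,f_d .
\]
Wherever $f_d\neq0$, it is non-zero on the span of finitely many eigenfunctions, so $\kappa c$ is an integer combination of the frequencies of $V$. But for fixed $V$ the condition $f_d\neq0$ is open in $c$, and there are only countably many such combinations. Hence $f=0$, and $F_\kappa=0$ by Lemma \ref{flat}. This proves the invariance.

The series $f$ of $F\circ\Phi$ is therefore conserved. By Proposition \ref{formal}, $\rd f$ is a scalar series times $\rd h$. At the state $\Phi(\theta)$, translation invariance gives
\[
\delta_aF=-\rd f[(a\circ y)'],\qquad\delta_aH_0=-\rd h[(a\circ y)'].
\]
So for $G=(\delta_aF)(\delta_bH_0)-(\delta_bF)(\delta_aH_0)$, the Taylor series of $G\circ\Phi$ vanishes for every uniform wave in $\cB$. Now $G$ is analytic on $\cU\cap(C^{s+1}\times C^{s+1})$, and Lemma \ref{flat} shows that it vanishes on a ball in this set. The set is connected, because points of $\cU$ can be joined by polygonal paths whose intermediate vertices are smooth. Hence $G=0$.
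\end{proof}

The theorem applies to the whole space, to each of the four regions where $m$ and $n$ have fixed signs, and to any small ball around a constant state. For positive states it takes a global form.

\begin{corollary}\label{positive}
Let $F$ be analytic and conserved on $\{m>0,\ n>0\}$. Then the value of $F$ at a smooth state is determined by $H_0$, the period $\int m^{1/3}\rd x$, and the function $w(X)$ up to a shift of $X$.
\end{corollary}

\begin{proof}
The last two data fix an orbit \eqref{action}, say that of a positive pair $(m_0,n_0)$. Taking $a=1$ in \eqref{trivial} gives $\delta_1F=0$ wherever $2m+n$ is not constant, and hence everywhere. So $F$ is invariant under translations. Up to translation, the orbit is parametrised by the smooth $\rho>0$ with mean $1$, and
\[
H_0=\int(m_0\rho^{-2}+n_0\rho^{-1})\,\rd\xi
\]
is strictly convex in $\rho$. Its critical points are the solutions of $2m_0\rho^{-3}+n_0\rho^{-2}=\mathrm{const}$. There is exactly one, $\rho_*$, since the left hand side decreases from $\infty$ to $0$ as a function of $\rho$.

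Along each ray from $\rho_*$, the function $H_0$ has positive derivative. It tends to infinity where the ray leaves the positive functions, because $1/\rho$ is not integrable if a smooth $\rho\geq0$ has a zero. By radial projection, any two points on the same non-minimal level of $H_0$ can thus be joined by a smooth path in that level. On this path $2m+n$ is never constant, so $F$ is constant along it by \eqref{trivial}.
\end{proof}

Theorem \ref{main} also bears on Popowicz's search for a Lax pair. Suppose that \eqref{pop} implies the compatibility of $\Psi_x=\mathsf{U}\Psi$ and $\Psi_t=\mathsf{V}\Psi$. Here $\mathsf{U},\mathsf{V}$ are $L$-periodic matrices of any size, and $\mathsf{U}$ is a continuous matrix function that depends analytically on $(m,n)\in\cU$, possibly nonlocally. The coefficients of the characteristic polynomial of the monodromy matrix are then analytic and conserved. So they satisfy \eqref{trivial} for every value of the spectral parameter, and yield no new integral.

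Finally, the particular exponents in \eqref{pop} play no special role.

\begin{theorem}
Let $b_1\neq b_2$ be real numbers other than $0$ and $1$. Then Theorem \ref{main} holds for the system
\[
m_t+Cm_x+b_1C_xm=0,\qquad n_t+Cn_x+b_2C_xn=0,
\]
where $C-C_{xx}=(b_1-1)m+(b_2-1)n$. Here $H_0$ is unchanged, and $b_1,b_2$ replace $3,2$ in the definition of $\cL_a$.
\end{theorem}

\begin{proof}
Replace $3,2$ by $b_1,b_2$ in \eqref{action}, and parametrise the uniform waves by
\[
c=(b_1-1)m_0+(b_2-1)n_0,\qquad V=b_1(b_1-1)m_0+b_2(b_2-1)n_0 .
\]
These determine $(m_0,n_0)$ linearly, and $V>0$ replaces the condition $3m+n>0$. The right hand side of \eqref{psi} becomes
\[
-V\theta+\tfrac12\big((b_1+b_2+1)V-b_1b_2c\big)\theta^2+O(\theta^3),
\]
and is still affine in $c$. The operator $A$ and the form $h_2$ are unchanged, and the vector $\cL_\eta(m_0,n_0)$ changes $C-C_{xx}$ by $V\theta$, as before. So the whole proof applies, with $3c$ replaced by $b_1b_2c/2$ in \eqref{expand} and in Step 1 of Proposition \ref{nonzero}.
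\end{proof}

\section{Concluding remarks}

Hone and Irle traced the failure of the Painlev\'e test to the arbitrary function $w(X)$. The same freedom drives the proof above, where it appears as the profile $V$. For a single equation \eqref{bfam} with $b\neq0$, or for a coupling with $b_1=b_2$, the corresponding $V$ is constant and the argument does not apply. This is as it should be, since for $b_1=b_2\in\{2,3\}$ a multiple of $m+n$ satisfies an integrable equation.

Proposition \ref{formal} does not use analyticity. It shows that a conserved, translation invariant functional which is only $C^\infty$ still satisfies \eqref{trivial} to infinite order along the orbit of each uniform wave with $V>0$.

Our results concern smooth periodic solutions. They make no claim about decaying solutions on the line, or about the peakon dynamics of \cite{HI,BH}. It would be interesting to know whether the resonances found here give rise to chaotic smooth solutions of \eqref{pop}.

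\end{document}
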